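\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-2}
\usepackage{bm}
\newcommand{\dP}{\mathrm{dP}}
\newcommand{\bx}{\bar\xi}
\newcommand{\sA}{\mathsf{A}}

\begin{document}

\title{General Isotropic Solution and Complete BKW Classification of the Nonlinear Boltzmann Equation for Massless Multicomponent Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the homogeneous, isotropic, nonlinear relativistic Boltzmann equation for any number of massless species with arbitrary energy-independent, angle-dependent cross sections. The equation is shown to be exactly a Kac model in six dimensions. For all bounded initial data with an exponential tail, this gives the solution as a Laguerre series with elementary coefficients that converges uniformly in time. No constraint among densities, energies and cross sections is needed. We then find all non-negative homogeneous solutions of the form ``Maxwell--J\"uttner times polynomial,'' without assuming isotropy, a common temperature or a given degree. Out of equilibrium they are necessarily isotropic and of BKW type, and they exist if and only if an explicit eigenvector condition holds. For two species the list contains the known classes and two more. For $N$ species it contains solutions with $N$ different relaxation rates.
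\end{abstract}

\maketitle

\section{Introduction}

Exact solutions of the nonlinear Boltzmann equation show how a gas relaxes far from equilibrium, and they test the transport codes used for the quark--gluon plasma and the early universe. The classical example is the Bobylev--Krook--Wu (BKW) solution for Maxwell molecules \cite{Bobylev,KW}, found first by Krupp \cite{Krupp}. For non-relativistic Maxwell mixtures, BKW modes were constructed in Refs.~\cite{KWmix,GM}, and Laguerre-type series solutions are reviewed in Refs.~\cite{Ernst,Spiga}.

In the relativistic theory, Bazow \emph{et al.} \cite{Bazow1,Bazow2} found that one massless species with isotropic scattering obeys the Krook--Wu moment equations. They obtained a BKW solution and a recursive Laguerre expansion. Hu \cite{Hu} extended the BKW solution to angle-dependent scattering and checked it against the first 5000 moment equations. Wang \emph{et al.} \cite{Wang} argued by power counting that, for one isotropic species, polynomials of higher degree give nothing new. Most recently, Wei \emph{et al.} \cite{Wei} treated two species. Assuming isotropy, degree one and a common exponential factor, they found equilibrium and two classes of non-equilibrium solutions. Each class needs a tuned cross section and a special initial shape.

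In this work we remove these restrictions. Theorem~1 solves the isotropic initial-value problem for every number of species $N$, arbitrary cross sections, and arbitrary bounded data with an exponential tail. Theorem~2 lists all homogeneous solutions that are an exponential times a polynomial in the four-momentum. It proves the three assumptions of Ref.~\cite{Wei} instead of making them, covers all $N$, and shows that the two-species list given there is incomplete. The key step is a product formula, Eq.~\eqref{product}, which evaluates the collision moments of every order for any angular dependence.

We use $k_B=c=\hbar=1$, the signature $(+,-,-,-)$, and $\dP=d^3p/[(2\pi)^3p^0]$. We write $E=p^0=|\bm p|$, $\bm v=\bm p/E$ and $(3)_m=(m+2)!/2$. A dot denotes $\partial_\tau$.

\section{Multi-component Boltzmann Equation}

A homogeneous classical mixture with elastic collisions obeys \cite{deGroot,Wei}
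\begin{align}
p^0\partial_\tau f_k&=\sum_{l=1}^N C_{kl},\label{BE}\\
C_{kl}&=\gamma_{kl}\int \dP_*\,(p\cdot p_*)\int d\Omega\,\sigma_{kl}(\cos\Theta)\notag\\
&\quad\times\big[f_k(p')f_l(p_*')-f_k(p)f_l(p_*)\big].\notag
\end{align}
Here $\gamma_{kl}=1-\frac12\delta_{kl}$, and $\Theta$ and $d\Omega$ refer to the center-of-momentum frame. This is the equation of Ref.~\cite{Wei} with the delta function integrated out. We assume only that each $\sigma_{kl}=\sigma_{lk}$ is non-negative and has a finite, nonzero integral. The densities $n_k=\int\dP\,Ef_k>0$ and the total energy density $e$ are conserved. We set $n=\sum_kn_k$ and $T_\infty=e/(3n)$.

Since $p\cdot p_*/(EE_*)=1-\bm v\cdot\bm v_*\le2$, the map $(f_k,f_l)\mapsto C_{kl}/p^0$ is bounded and bilinear on $L^1(d^3p)$. Solutions in this space are therefore unique, both forward and backward in time.

Let $\xi=\sin^2(\Theta/2)$ and $\bx=1-\xi$, and write $d\omega_{kl}(\xi)$ for $\gamma_{kl}\sigma_{kl}\,d\Omega$ integrated over the azimuth. Two averages will be needed:
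\begin{align}
\mu_{kl}&=\int\xi\,d\omega_{kl}=\tfrac{2\pi}{3}\gamma_{kl}\big(3\sigma^{(0)}_{kl}-\sigma^{(1)}_{kl}\big),\notag\\
\lambda_{kl}&=\int\xi\bx\,d\omega_{kl}=\tfrac{2\pi}{15}\gamma_{kl}\big(5\sigma^{(0)}_{kl}-\sigma^{(2)}_{kl}\big),\label{mulambda}
\end{align}
where $\sigma_{kl}=\sum_g\sigma^{(g)}_{kl}P_g(\cos\Theta)$ is the Legendre expansion. They satisfy $0<\lambda_{kl}<\mu_{kl}$. Any such pair is realized by some cross section.

We use the spinor form of two-body phase space, which is familiar from the study of scattering amplitudes \cite{Zwiebel,CHW}. For $z\in\mathbb C^2$ put $p(z)=(z^\dagger z,\,z^\dagger\bm\sigma z)$, with $\bm\sigma$ the Pauli matrices. Then $\dP=d^4z/(2\pi^4)$ and $p\cdot p_*=2|z\wedge z_*|^2$, where $z\wedge z_*=z_1z_{*2}-z_2z_{*1}$. A collision is the rotation
\begin{equation}
z'=\sqrt{\bx}\,z+\sqrt\xi\,z_*,\qquad z_*'=-\sqrt\xi\,z+\sqrt{\bx}\,z_*.\label{rot}
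\end{equation}
Indeed, this rotation preserves $zz^\dagger+z_*z_*^\dagger$ and hence the total momentum. In the center-of-momentum frame we may take $z\propto(1,0)$ and $z_*\propto(0,e^{i\phi})$, and then $p(z')$ has polar angles $(\Theta,\phi)$. The phase of $z_*$ thus supplies the azimuth, and
\begin{align}
C_{kl}&=\frac1{\pi^4}\int d\omega_{kl}\int d^4z_*\,|z\wedge z_*|^2\notag\\
&\quad\times\big[f_k(z')f_l(z_*')-f_k(z)f_l(z_*)\big].\label{Cspinor}
\end{align}
The rotation also preserves $d^4z\,d^4z_*$ and $z\wedge z_*$, and its inverse is obtained by reversing the signs of $z_*$ and $z_*'$. For any test function $\psi$, therefore,
\begin{align}
\int\dP\,\psi\,C_{kl}&=\int d\omega_{kl}\int\frac{d^4z\,d^4z_*}{2\pi^8}\,|z\wedge z_*|^2\notag\\
&\quad\times f_k(z)f_l(z_*)\big[\psi(z')-\psi(z)\big].\label{weak}
\end{align}

\section{Moment Method}

In this section the $f_k$ are isotropic. Fix $E$, $E_*$ and $\xi$. Let $\langle\cdots\rangle$ be the average over independent uniform unit spinors $z/\sqrt E$ and $z_*/\sqrt{E_*}$, with the weight $1-\bm v\cdot\bm v_*=2|z\wedge z_*|^2/(EE_*)$. We compute $\langle E'^m\rangle$.

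The squared first components $y=|z_1|^2/E$ and $y_*=|z_{*1}|^2/E_*$ are uniform on $[0,1]$. The average is invariant under a common $SU(2)$ rotation, so $\langle E'^m\rangle=(m+1)\langle|z_1'|^{2m}\rangle$. The phases of $z_2$ and $z_{*2}$ do not enter $z_1'$. Averaging over them turns the weight into $2[y(1-y_*)+y_*(1-y)]$. Averaging next over the phases of $z_1$ and $z_{*1}$ turns $|z_1'|^{2m}$ into
\[
\sum_{i+j=m}\binom mi^2(\bx Ey)^i(\xi E_*y_*)^j .
\]
The remaining integral is
\begin{align*}
&\int_0^1\!\!\int_0^1 2[y(1-y_*)+y_*(1-y)]\,y^iy_*^j\,dy\,dy_*\\
&\qquad=\frac{2(m+2)}{(i+1)(i+2)(j+1)(j+2)} .
\end{align*}
Collecting the factors gives the product formula
\begin{equation}
\frac{\langle E'^m\rangle}{(3)_m}=\sum_{i+j=m}\binom mi\frac{(\bx E)^i}{(3)_i}\frac{(\xi E_*)^j}{(3)_j}.\label{product}
\end{equation}
In terms of
\[
\mathcal J(y)=\sum_m\frac{(-y)^m}{m!\,(3)_m}=\frac{2J_2(2\sqrt y)}{y},
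\]
it reads $\langle\mathcal J(xE')\rangle=\mathcal J(\bx xE)\,\mathcal J(\xi xE_*)$.

Now $\mathcal J(|\kappa|^2|X|^2/4)$ is the average of $e^{i\kappa\cdot X}$ over the directions of $X\in\mathbb R^6$. Take independent, randomly oriented $X,X_*\in\mathbb R^6$ with $|X|^2=E$ and $|X_*|^2=E_*$. Then $|\sqrt{\bx}X+\sqrt\xi X_*|^2$ has the moments \eqref{product}. Both this quantity and $E'$ are bounded, so they have the same distribution.

Define the probability densities $F_k(X)=f_k(|X|^2)/(\pi^5n_k)$ on $\mathbb R^6$. Let $F\circ_\xi G$ be the density of $\sqrt{\bx}X+\sqrt\xi X_*$ when $X$ and $X_*$ are independent with densities $F$ and $G$. The collision term of isotropic functions is isotropic, so it suffices to use functions of the energy in Eq.~\eqref{weak}. Hence Eq.~\eqref{BE} is equivalent to
\begin{equation}
\partial_\tau F_k=\sum_ln_l\int d\omega_{kl}\,\big(F_k\circ_\xi F_l-F_k\big).\label{Kac}
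\end{equation}
This is Kac's model \cite{Kac} in six dimensions, with rotation angle $\Theta/2$.

Introduce the normalized moments and their generating function,
\begin{align}
M_k^{(m)}&=\frac{1}{(3)_m\,n_k}\int\dP\,E^{m+1}f_k,\notag\\
\varphi_k(x)&=\frac1{n_k}\int\dP\,E\,\mathcal J(xE)f_k=\sum_m\frac{(-x)^m}{m!}M_k^{(m)} .\label{moments}
\end{align}
The function $\varphi_k$ is the Fourier transform of $F_k$ at $x=|\kappa|^2/4$. A Maxwell--J\"uttner distribution of temperature $T$ has $M^{(m)}=T^m$ and $\varphi=e^{-Tx}$. Equation~\eqref{Kac} becomes
\begin{equation}
\partial_\tau\varphi_k(x)=\sum_ln_l\int d\omega_{kl}\big[\varphi_k(\bx x)\varphi_l(\xi x)-\varphi_k(x)\big].\label{Bob}
\end{equation}
This is Bobylev's equation \cite{Bobylev} for Maxwell molecules of equal mass, with the same angular kernel.

Expanding in $x$ gives the complete hierarchy. We have $M_k^{(0)}=1$ and, for $m\ge1$,
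\begin{align}
\dot M^{(m)}&=-\Lambda_mM^{(m)}+Q^{(m)}[M],\label{hier}\\
(\Lambda_mw)_k&=\sum_ln_l\int d\omega_{kl}\big[(1-\bx^m)w_k-\xi^mw_l\big],\notag\\
Q^{(m)}_k[M]&=\sum_ln_l\sum_{i=1}^{m-1}\binom miM_k^{(i)}M_l^{(m-i)}\!\int\!\bx^i\xi^{m-i}d\omega_{kl}.\notag
\end{align}
The source $Q^{(m)}$ contains only lower moments. In particular $Q^{(1)}=0$ and $(\Lambda_1w)_k=\sum_l\mu_{kl}n_l(w_k-w_l)$. Each $\Lambda_m$ is self-adjoint for the scalar product $(w,w')=\sum_kn_kw_kw_k'$.

\section{Exact analytical solution}

\subsection{Arbitrary isotropic initial data}

Let the initial data be non-negative, isotropic and bounded, with $\int d^3p\,e^{\epsilon E}f_k(0)<\infty$ for some $\epsilon>0$. Then
\[
T_*=\max_k\sup_{m\ge1}\big[M_k^{(m)}(0)\big]^{1/m}
\]
is finite. Fix any $T>T_*$ and expand in Laguerre polynomials,
\begin{equation}
f_k(\tau,E)=\frac{\pi^2n_k}{T^3}e^{-E/T}\sum_{m=0}^\infty\chi_k^{(m)}(\tau)\,L_m^{(2)}(E/T).\label{series}
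\end{equation}
Orthogonality gives
\begin{equation}
\chi_k^{(m)}=\sum_{j=0}^m\binom mj(-T)^{-j}M_k^{(j)},\label{chi}
\end{equation}
that is, $\sum_m\chi_k^{(m)}(Tx)^m/m!=e^{Tx}\varphi_k(x)$. Since $\xi+\bx=1$, Eq.~\eqref{Bob} is unchanged when every $\varphi_k$ is multiplied by $e^{Tx}$ or when $x$ is rescaled. The $\chi^{(m)}$ therefore obey the same hierarchy \eqref{hier}. Thus $\chi_k^{(0)}=1$ and
\begin{align}
\chi^{(m)}(\tau)&=e^{-\Lambda_m\tau}\chi^{(m)}(0)\notag\\
&\quad+\int_0^\tau d\tau'\,e^{-\Lambda_m(\tau-\tau')}Q^{(m)}[\chi(\tau')].\label{rec}
\end{align}
By induction, each $\chi_k^{(m)}$ is a finite sum of terms $\tau^je^{-r\tau}$, where $r$ is a sum of eigenvalues of $\Lambda_1,\dots,\Lambda_m$.

It remains to prove that the solution exists and that Eq.~\eqref{series} converges to it. We adapt the Wild--McKean representation \cite{Wild,McKean} and a Fourier bound of the kind used in Ref.~\cite{CGT}. Let $\mathcal K$ be the set of densities of all finite sums $\sum_j\sqrt{q_j}X_j$, where $q_j>0$, $\sum_jq_j=1$, and the $X_j$ are independent, each with one of the densities $F_k(0)$. This set is closed under $\circ_\xi$. We show that it is precompact in $\mathcal H=L^2(\mathbb R^6,e^{|X|^2/T}d^6X)$.

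\emph{Tails.} By the binomial theorem, $\circ_\xi$ preserves the bounds $M^{(m)}\le T_*^m$. Every $F\in\mathcal K$ therefore satisfies
\begin{equation}
\int e^{|X|^2/T'}F\,d^6X\le(1-T_*/T')^{-3},\quad T_*<T'<T.\label{tail}
\end{equation}

\emph{Regularity.} There is an $\varepsilon>0$ such that $|\varphi_k(0,x)|\le(1+\varepsilon x)^{-1}$ for all $k$ and all $x\ge0$. This follows from three facts. Near $x=0$, $\varphi_k=1-M_k^{(1)}x+O(x^2)$. For $x>0$, $|\varphi_k|<1$, because $F_k$ is a density. For large $x$, $\varphi_k=O(1/x)$, because $|\mathcal J(y)|\le2/y$ and $f_k(0)$ is bounded.

Take $F\in\mathcal K$, with transform $\varphi$. Lebesgue measure in $\kappa$ is proportional to $x^2dx$. If all $q_j\le\frac14$, concavity of the logarithm gives
\[
|\varphi(x)|\le\prod_j(1+\varepsilon q_jx)^{-1}\le(1+\varepsilon x/4)^{-4},
\]
which is both integrable and square integrable. If instead some $q_j>\frac14$, then $F\le64\max_k\|F_k(0)\|_\infty$ and
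\[
\int_R^\infty|\varphi|^2x^2dx\le64\max_k\int_{R/4}^\infty|\varphi_k(0,x)|^2x^2dx .
\]
The right-hand side tends to zero as $R\to\infty$, because $F_k(0)\in L^2$. So $\mathcal K$ is uniformly bounded, and its Fourier tails are uniformly small in $L^2$.

The uniform bound and Eq.~\eqref{tail} make the tails in $X$ uniformly small in $\mathcal H$. A bounded subset of $L^2$ with uniformly small tails in both $X$ and $\kappa$ is precompact \cite{Pego}. Hence $\mathcal K$ is precompact in $L^2$, and by the tail bound also in $\mathcal H$.

\emph{The solution.} The closed convex hull $\mathcal C$ of $\mathcal K$ is compact in $\mathcal H$, and therefore also in $L^1$. It is closed under $\circ_\xi$, which is bilinear and continuous on $L^1$. With $\nu_k=\sum_ln_l\int d\omega_{kl}$, Eq.~\eqref{Kac} reads
\begin{align*}
F_k(\tau)&=e^{-\nu_k\tau}F_k(0)+\int_0^\tau d\tau'\,e^{-\nu_k(\tau-\tau')}\\
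&\quad\times\sum_ln_l\int d\omega_{kl}\,F_k(\tau')\circ_\xi F_l(\tau').
\end{align*}
The right-hand side is a convex combination. The Picard iterates starting from $F_k(0)$ thus stay in $\mathcal C$. They converge in $L^1$ for every $\tau$, since $\circ_\xi$ is Lipschitz on probability densities. So the solution exists for all time and lies in $\mathcal C$. Its moments are bounded by $T_*^m$ and obey Eq.~\eqref{hier}.

Finally, the partial sums of Eq.~\eqref{series} are the orthogonal projections associated with a complete basis of the radial functions in $\mathcal H$. Such projections converge uniformly on compact sets. We have proved the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{For any $N$, any cross sections as in Sec.~II, and any bounded, non-negative, isotropic data with a finite exponential moment, the unique solution of Eq.~\eqref{BE} is given by Eqs.~\eqref{series}--\eqref{rec}, for any $T>T_*$. The series converges in $L^2(e^{E/T}d^3p)$, uniformly for $0\le\tau<\infty$.}
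\medskip

For example, species that start as Maxwell--J\"uttner distributions at arbitrary temperatures $T_k$ have $\chi_k^{(m)}(0)=(1-T_k/T)^m$.

\subsection{Rigidity of the polynomial ansatz}

We now drop isotropy and look for all non-negative solutions of the form
\begin{equation}
f_k(\tau,p)=e^{-\beta_k(\tau)\cdot p}\,\Pi_k(\tau,p)\label{ansatz}
\end{equation}
on a time interval starting at $\tau=0$. The $\beta_k$ are independent future timelike vectors. The $\Pi_k$ are polynomials in $p^\mu$ of arbitrary bounded degree. All coefficients are continuously differentiable in $\tau$.

Write $C_{kl}=C_{kl}^+-C_{kl}^-$ for gain minus loss. Then
\begin{equation}
\sum_lC_{kl}^+=p^0\partial_\tau f_k+\sum_lC_{kl}^-.\label{gain}
\end{equation}
Every term on the left is non-negative. The right-hand side is $e^{-\beta_k\cdot p}$ times a polynomial.

\emph{Step 1: the $\beta_k$ coincide.} Write $\beta_k\cdot p=z^\dagger G_k^{-1}z$, where $G_k$ is a positive Hermitian $2\times2$ matrix. Let $\eta\in\mathbb C^2$ satisfy $\eta^\dagger G_k\eta<1$. Then $z^\dagger G_k^{-1}z-|\eta^\dagger z|^2$ is positive definite, so Eq.~\eqref{gain} shows that $\int\dP\,e^{|\eta^\dagger z|^2}C^+_{kl}$ is finite.

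By Eq.~\eqref{weak}, this integral is an average over $\xi$ of the integral of a nonzero, non-negative polynomial times $e^{\mathcal Q}$, where
\[
\mathcal Q=|\eta^\dagger z'|^2-z^\dagger G_k^{-1}z-z_*^\dagger G_l^{-1}z_* .
\]
At $z=\sqrt{\bx}\,G_k\eta$ and $z_*=\sqrt\xi\,G_l\eta$ we have $\mathcal Q=g^2-g$, with $g(\xi)=\eta^\dagger(\bx G_k+\xi G_l)\eta$. If $g(\xi)>1$, then $\mathcal Q>0$ on an open cone, and the integral over $z,z_*$ diverges.

Suppose that $\eta^\dagger G_l\eta>\eta^\dagger G_k\eta$ for some $\eta$. Choose $\xi_0>0$ with $\omega_{kl}([\xi_0,1])>0$, and rescale $\eta$ so that $g(0)<1<g(\xi_0)$. The integral then diverges for all $\xi\ge\xi_0$, which is a contradiction. Thus $G_l\le G_k$, and by symmetry $G_l=G_k$. We write the common vector as $\beta=u/\alpha$ with $u^2=1$.

We shall use the following integrals, with $\int_u\equiv(\pi^2/\alpha^3)\int\dP\,e^{-u\cdot p/\alpha}$:
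\begin{align}
\textstyle\int_up^\mu&=u^\mu,\qquad\textstyle\int_up^\mu p^\nu=\alpha(4u^\mu u^\nu-g^{\mu\nu}),\label{thermal}\\
\textstyle\int_up^\mu p^\nu p^\rho&=4\alpha^2(6u^\mu u^\nu u^\rho-g^{\mu\nu}u^\rho-g^{\mu\rho}u^\nu-g^{\nu\rho}u^\mu).\notag
\end{align}

\emph{Step 2: the degree is at most one.} Regard $\Pi_k$ as a function on the light cone. Let $d_k$ be its degree and $H_k$ its leading homogeneous part. The $d_k$ are bounded and lower semicontinuous in $\tau$, so they are locally constant on an open dense set of times. At such a time, the polynomial on the right of Eq.~\eqref{gain} has degree at most $d_k+2$.

For large $z$ in Eq.~\eqref{Cspinor}, $z'\simeq\sqrt{\bx}z$ and $z_*'\simeq-\sqrt\xi z$. Hence $e^{\beta\cdot p}C_{kl}^+$ is a polynomial in $z$ and $\bar z$ with leading term
\begin{equation}
\frac{\alpha^3}{\pi^2}(u\cdot p)\,H_k(p)H_l(p)\int\bx^{d_k}\xi^{d_l}d\omega_{kl}.\label{lead}
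\end{equation}
This term is nonzero and has degree $d_k+d_l+1$ in $p$. Non-negative gain terms cannot cancel, so $d_l\le1$. By continuity this holds at all times, and
\[
f_k=\frac{\pi^2}{\alpha^3}e^{-u\cdot p/\alpha}\Big(a_k+\frac{B_k\cdot p}{\alpha}\Big).
\]
Non-negativity means that $a_k\ge0$ and that $B_k$ is zero or future causal. Put $b_k=u\cdot B_k$ and $W_k=\sum_l\lambda_{kl}B_l$.

If all $B_k$ vanish at one instant, the mixture is in equilibrium, and by uniqueness it is so at all times. We exclude this case from now on. Then $u\cdot W_k>0$ for every $k$ at every time.

\emph{Step 3: the solution is isotropic.} Let $t=(1,0,0,0)$. We compare the two sides of Eq.~\eqref{BE} at large and at small momentum.

By Eq.~\eqref{lead}, the cubic terms give, whenever $B_k\ne0$,
\begin{equation}
-\alpha\,(t\cdot p)(\dot\beta\cdot p)=(u\cdot p)(W_k\cdot p)\label{hard}
\end{equation}
on the light cone. The two sides can therefore differ only by a multiple of $p^2$. That multiple is zero, since both sides vanish on spacelike vectors orthogonal to $t$ and $u$. So Eq.~\eqref{hard} holds for all $p\in\mathbb R^4$. At any time when $u\neq t$, restricting it to $t\cdot p=0$ gives
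\begin{equation}
b_kW_k\parallel t\quad\text{for all }k.\label{Wpar}
\end{equation}

For $z\to0$ we have $p'\to\xi p_*$ and $p_*'\to\bx p_*$. The terms of Eq.~\eqref{BE} linear in $p$ then give
\begin{align*}
t^\mu\,\partial_\tau f_k(\tau,0)&=\sum_l\int d\omega_{kl}\int\dP_*\,p_*^\mu\\
&\quad\times\big[f_k(\xi p_*)f_l(\bx p_*)-f_k(\tau,0)f_l(p_*)\big].
\end{align*}
Put $D_{kl}=a_lB_k-a_kB_l$. By Eq.~\eqref{thermal}, the right-hand side is $\pi^2V_k^\mu/\alpha^3$, where
\begin{align}
V_k&=\sum_l\mu_{kl}\big[4(u\cdot D_{kl})u-D_{kl}\big]-4(u\cdot W_k)B_k\notag\\
&\quad-4b_kW_k+4u\sum_l\lambda_{kl}(6b_kb_l-B_k\cdot B_l).\label{soft}
\end{align}
Thus $V_k\parallel t$. In the sum over $k$ the antisymmetric $D_{kl}$ drop out, which leaves
\[
\sum_kV_k=4u\sum_{k,l}\lambda_{kl}(6b_kb_l-B_k\cdot B_l)-8\sum_kb_kW_k .
\]
The coefficient of $u$ is strictly positive, because $B_k\cdot B_l\le2b_kb_l$ for future causal vectors. If $u\ne t$, this contradicts Eq.~\eqref{Wpar}. Hence $u=t$ at all times.

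Now $\dot\beta\parallel t$, so Eq.~\eqref{hard} again gives Eq.~\eqref{Wpar}. The spatial part of Eq.~\eqref{soft} becomes
\[
\Big(4W_k^0+\sum_l\mu_{kl}a_l\Big)\bm B_k=a_k\sum_l\mu_{kl}\bm B_l .
\]
Take norms, apply the triangle inequality and sum over $k$. The terms with $\mu_{kl}$ cancel by symmetry, leaving $\sum_kW_k^0|\bm B_k|\le0$. Hence every $\bm B_k$ vanishes.

\subsection{All closed-form solutions}

We are left with
\begin{equation}
f_k=\frac{\pi^2n_k}{\alpha^3}e^{-E/\alpha}\Big[1+\frac{\Delta_k}{\alpha}\Big(\frac E\alpha-3\Big)\Big].\label{BKW}
\end{equation}
Here $\theta_k=\alpha+\Delta_k=M_k^{(1)}$ is one third of the mean energy of species $k$. Non-negativity means $0\le\Delta_k\le\alpha/3$.

The transform of Eq.~\eqref{BKW} is $\varphi_k=e^{-\alpha x}(1-\Delta_kx)$. After the factor $e^{-\alpha x}$ is removed, both sides of Eq.~\eqref{Bob} are quadratic in $x$. The full Boltzmann equation is therefore equivalent to
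\begin{equation}
\dot\alpha+\dot\Delta_k=-(\Lambda_1\Delta)_k,\qquad
\Delta_k\Big(\dot\alpha-\sum_l\lambda_{kl}n_l\Delta_l\Big)=0 .\label{ODE}
\end{equation}
Near any time, some $\Delta_j$ is positive. The second equation for that $j$ makes the first a linear system with constant coefficients. So $\alpha$ and $\Delta$ are analytic in $\tau$. Let $S$ be the set of species with $\Delta_k\not\equiv0$. For $k\in S$ the bracket in Eq.~\eqref{ODE} then vanishes identically.

For a vector $w$ supported on $S$, define
\begin{align}
h_k(w)&=\begin{cases}\sum_{l\in S}\lambda_{kl}n_lw_l,&k\in S,\\[2pt] \sum_{l\in S}\mu_{kl}n_lw_l,&k\notin S,\end{cases}\notag\\
(\sA w)_k&=(\Lambda_1w)_k+h_k(w),\qquad k\in S.\label{A}
\end{align}
Equation~\eqref{ODE} is now the linear system
\begin{equation}
\dot\Delta=-\sA\Delta,\qquad\dot\alpha=h_1(\Delta)=\dots=h_N(\Delta).\label{lin}
\end{equation}
The $|S|\times|S|$ matrix $\sA$ is self-adjoint for $(\cdot,\cdot)$. Its off-diagonal entries $(\lambda_{kl}-\mu_{kl})n_l$ are negative. By the Perron--Frobenius theorem, its lowest eigenvalue $r$ is simple and has a positive eigenvector $v$. We normalize it by $(1,v)=n$, where $1$ is the vector of ones.

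Expand $\Delta=Ce^{-r\tau}v+\sum_je^{-r_j\tau}w_j$ in eigenvectors with distinct eigenvalues $r_j>r$. Here $C>0$, because $\Delta$ is non-negative and nonzero. The exponentials are linearly independent, so $h_k(v)$ and $h_k(w_j)$ do not depend on $k$. Call these values $h(v)$ and $h(w_j)$.

The identity $\sum_{k=1}^Nn_k(\Lambda_1w)_k=0$ implies
\begin{equation}
\sum_{k=1}^Nn_kh_k(w)=(1,\sA w).\label{sumrule}
\end{equation}
Hence $h(v)=r$, so that $r>0$, and $n\,h(w_j)=r_j(1,w_j)$. On the other hand, the symmetry of $\lambda_{kl}$ gives
\[
\sum_{k\in S}n_kv_kh_k(w_j)=\sum_{k\in S}n_kw_{j,k}h_k(v),
\]
that is, $n\,h(w_j)=r(1,w_j)$. Since $r_j\neq r$, both $h(w_j)$ and $(1,w_j)$ vanish. Energy conservation then gives $\alpha=T_\infty-Ce^{-r\tau}$. Conversely, any $\alpha$ and $\Delta$ with these properties solve Eq.~\eqref{lin}.

It suffices to impose non-negativity at $\tau=0$. Indeed, $e^{-\sA\tau}$ has non-negative entries, so $\Delta$ stays non-negative. Also $\alpha$ increases, while $\dot\theta=-\Lambda_1\theta$ shows that $\max_k\theta_k$ does not. So the bound $\theta_k\le4\alpha/3$ persists. This completes the classification.

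\medskip
\noindent\textbf{Theorem 2.} \emph{A non-negative solution of Eq.~\eqref{BE} of the form \eqref{ansatz} is either a global equilibrium, in any Lorentz frame, or is obtained as follows. Every choice below gives such a solution for all $\tau\ge0$.}
\begin{itemize}
\item \emph{Choose a non-empty set $S$ of species such that the lowest eigenpair $(r,v)$ of $\sA$, with $(1,v)=n$, satisfies}
\begin{equation}
h_k(v)=r,\qquad k=1,\dots,N.\label{criterion}
\end{equation}
\item \emph{Choose $C>0$ and any eigenvectors $w_j$ of $\sA$, with eigenvalues $r_j$, such that $h_k(w_j)=0$ for all $k$. There may be none.}
\item \emph{Take $f_k$ from Eq.~\eqref{BKW} with}
\begin{equation}
\alpha=T_\infty-Ce^{-r\tau},\qquad\Delta=Ce^{-r\tau}v+\sum_je^{-r_j\tau}w_j,\label{sol}
\end{equation}
\emph{where $\Delta_k=0$ for $k\notin S$, and require $0\le\Delta_k(0)\le\alpha(0)/3$.}
\end{itemize}

By Eq.~\eqref{sumrule}, the criterion \eqref{criterion} amounts to at most $N-1$ independent conditions. For $N=1$ there is none. In that case $r=\frac{\pi}{15}n(5\sigma^{(0)}-\sigma^{(2)})$, and we recover the solution of Ref.~\cite{Hu}, now verified for moments of every order.

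\section{Discussion}

We first specialize Theorem~2 to two species and write $\mu=\mu_{12}$. For $S=\{1,2\}$, Eq.~\eqref{criterion} implies $\Lambda_1v=r(v-1)$, whereas direct computation gives $\Lambda_1v=\mu n(v-1)$. So either $r=\mu n$ or $v=1$. An additional mode $w$ has $(1,w)=0$ and is therefore proportional to $(n_2,-n_1)$. The complete list of non-equilibrium solutions is the following.
\begin{itemize}
\item[(a)] $S=\{2\}$, $\lambda_{22}=\mu$ and $r=\mu n$, or the same with $1\leftrightarrow2$. One species keeps the Maxwell--J\"uttner form. These are Cases 2 and 3 of Ref.~\cite{Wei}.
\item[(b)] $S=\{1,2\}$ and $r=\mu n$, with
\[
(\lambda_{11}-\mu)(\lambda_{22}-\mu)=(\mu-\lambda_{12})^2
\]
and $n_1v_1(\lambda_{11}-\mu)=n_2v_2(\mu-\lambda_{12})$. This is Case 4 of Ref.~\cite{Wei}, whose admissible range was not displayed there. The range is $\lambda_{11}>\mu$ together with $\alpha(0)\le\theta_k(0)\le4\alpha(0)/3$.
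\item[(c)] $S=\{1,2\}$, $v=(1,1)$ and $r=n_1\lambda_{11}+n_2\lambda_{12}$, with
\[
n_1(\lambda_{11}-\lambda_{12})=n_2(\lambda_{22}-\lambda_{12}).
\]
\item[(d)] If $\lambda_{11}=\lambda_{12}=\lambda_{22}$, a term proportional to $(n_2,-n_1)e^{-\mu n\tau}$ may be added to $\Delta$ in class (c).
\end{itemize}

Classes (c) and (d) are absent from the list in Ref.~\cite{Wei}. In class (c) both species have the same energy per particle, a situation assigned there to equilibrium alone. This class needs no tuning of the cross sections: whenever $\lambda_{11}-\lambda_{12}$ and $\lambda_{22}-\lambda_{12}$ have the same sign, a suitable composition realizes it. In class (d) the condition for Case 4 of Ref.~\cite{Wei} takes the form $0/0$, and the solution has two relaxation rates.

Next, every set $S$ occurs, for every $N$ and all densities. Take $\lambda_{kl}=\lambda$ for $k,l\in S$, and $\mu_{kl}=\lambda$ for $k\notin S$, $l\in S$. Then $h_k(w)=\lambda(1,w)$ for all $k$, and
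\[
(\sA w)_k=\lambda n\,w_k+\sum_{l\in S}(\mu_{kl}-\lambda)n_l(w_k-w_l).
\]
So $v$ is constant on $S$, $r=\lambda n$, and all other eigenvectors are allowed in Eq.~\eqref{sol}. The values $\Delta_k(0)\in[0,\alpha(0)/3]$, $k\in S$, are arbitrary. The positive weights $\mu_{kl}-\lambda$ are also free. When they are close to those of a chain, $\sA$ is close to an irreducible tridiagonal matrix and has simple eigenvalues. The solution then contains $|S|$ different rates, and $|S|$ can equal $N$.

The simplest example has isotropic scattering with the same total cross section $\sigma_T=\int d\omega_{kl}$ for all pairs. Then Eq.~\eqref{BKW} is a solution with $\Delta_k=\theta_k-\alpha$ and
\begin{align}
\alpha&=T_\infty-Ce^{-n\sigma_T\tau/6},\notag\\
\theta_k&=T_\infty+[\theta_k(0)-T_\infty]\,e^{-n\sigma_T\tau/2}.
\end{align}
Here the species reach a common mean energy three times faster than their shapes thermalize.

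Because Eq.~\eqref{Bob} is also the equation for Maxwell molecules, the single-rate solutions are the relativistic counterparts of the BKW modes studied in Refs.~\cite{KWmix,GM}. We claim no novelty for them in the non-relativistic setting. Those works concern isotropic modes with one exponential time dependence. They do not address Steps 1--3, which deal with the anisotropic relativistic equation, where Eq.~\eqref{Bob} does not apply.

Finally, we turn to late times. For $m\ge2$,
\[
(w,\Lambda_mw)\ge\sum_{k,l}n_kn_lw_k^2\int(1-\bx^m-\xi^m)\,d\omega_{kl}>0
\]
when $w\neq0$. The matrix $\Lambda_1$ is non-negative, and its kernel consists of the constant vectors. By induction in Eq.~\eqref{rec}, $\chi_k^{(m)}\to(1-T_\infty/T)^m$. Since the series converges uniformly in time, every solution of Theorem~1 tends in norm to $\pi^2n_kT_\infty^{-3}e^{-E/T_\infty}$. The relaxation rates of all moments are sums of eigenvalues of the explicit $N\times N$ matrices $\Lambda_m$.

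\section{Summary and outlook}

We have reduced the isotropic Boltzmann equation for massless mixtures to a six-dimensional Kac model and solved it by a series that converges uniformly in time. The solution holds for any number of species and any angular dependence, with no constraint among the parameters. We have also determined all non-negative homogeneous solutions that are an exponential times a polynomial. Apart from moving equilibria, none is anisotropic and none has degree above one. The rest are given by Eq.~\eqref{sol}.

The product formula \eqref{product} is purely kinematic, so it applies equally to binary reactions among massless species, such as $gg\leftrightarrow q\bar q$, if their cross sections do not depend on energy. Anisotropic or inhomogeneous initial data remain unsolved. Theorem~2 shows that a homogeneous anisotropic solution out of equilibrium must be sought outside the class \eqref{ansatz}.

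\begin{thebibliography}{99}
\bibitem{Bobylev} A. V. Bobylev, Sov. Phys. Dokl. \textbf{20}, 820 (1976).
\bibitem{KW} M. Krook and T. T. Wu, Phys. Rev. Lett. \textbf{36}, 1107 (1976); Phys. Fluids \textbf{20}, 1589 (1977).
\bibitem{Krupp} R. S. Krupp, M.Sc. thesis, MIT (1967).
\bibitem{KWmix} M. Krook and T. T. Wu, Phys. Rev. Lett. \textbf{38}, 991 (1977).
\bibitem{GM} Yu. N. Grigoryev and S. V. Meleshko, Phys. Rev. Lett. \textbf{81}, 93 (1998).
\bibitem{Ernst} M. H. Ernst, Phys. Rep. \textbf{78}, 1 (1981).
\bibitem{Spiga} G. Spiga, in \emph{Mathematical Aspects of Fluid and Plasma Dynamics}, Lecture Notes in Mathematics Vol. 1460 (Springer, 1991), doi:10.1007/BFb0091369.
\bibitem{Bazow1} D. Bazow, G. S. Denicol, U. Heinz, M. Martinez, and J. Noronha, Phys. Rev. Lett. \textbf{116}, 022301 (2016).
\bibitem{Bazow2} D. Bazow, G. S. Denicol, U. Heinz, M. Martinez, and J. Noronha, Phys. Rev. D \textbf{94}, 125006 (2016).
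\bibitem{Hu} J. Hu, JHEP \textbf{07} (2025) 066, arXiv:2411.16448.
\bibitem{Wang} Y. Wang, X. Zhao, Z. Xu, and J. Hu, arXiv:2511.08652.
\bibitem{Wei} L. Wei, Y. Wang, J. Hu, and B. Chen, arXiv:2609.26845.
\bibitem{deGroot} S. R. de Groot, W. A. van Leeuwen, and Ch. G. van Weert, \emph{Relativistic Kinetic Theory} (North-Holland, 1980).
\bibitem{Zwiebel} B. I. Zwiebel, JHEP \textbf{02} (2012) 055.
\bibitem{CHW} S. Caron-Huot and M. Wilhelm, JHEP \textbf{12} (2016) 010.
\bibitem{Kac} M. Kac, in \emph{Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability}, Vol. 3 (1956), p. 171.
\bibitem{Wild} E. Wild, Proc. Cambridge Philos. Soc. \textbf{47}, 602 (1951).
\bibitem{McKean} H. P. McKean, Arch. Ration. Mech. Anal. \textbf{21}, 343 (1966).
\bibitem{CGT} E. A. Carlen, E. Gabetta, and G. Toscani, Commun. Math. Phys. \textbf{199}, 521 (1999).
\bibitem{Pego} R. L. Pego, Proc. Amer. Math. Soc. \textbf{95}, 252 (1985).
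\end{thebibliography}

\end{document}
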